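# A short proof of the Perron–Wright formula

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hu and Sun recently extended Wright's asymptotic count of connected graphs with fixed surplus to graphs weighted by a critical kernel. We give a short proof that treats all surpluses at once and uses no analytic continuation, spectral projections or operator determinants. It applies to bounded measurable kernels and is uniform in a fixed neighbourhood of the critical point. As a by-product, we obtain their local limit theorem for critical inhomogeneous random graphs without their projective regularity assumption.

## 1. The theorem and previous work

Let $(S,\mu)$ be a probability space and let $\kappa:S^2\to[0,\infty)$ be bounded, measurable and symmetric. Write $\mu(f)=\int f\,d\mu$, and let $\mathcal B$ be the space of bounded measurable real functions with the supremum norm $\|\cdot\|$. Put
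$$Kf(x)=\int\kappa(x,y)f(y)\,\mu(dy),\qquad d=K1 .$$
Our hypothesis is the following.

**(H)** There is $u\in\mathcal B$ with $\inf u>0$, $\mu(u)=1$ and $Ku=u$, and $1$ is a simple eigenvalue of $K$ on $L^2(\mu)$.

Hu and Sun [6] work in two settings.

- **(F)** $S$ is finite, $\mu$ has full support, $\kappa$ is irreducible, and $K$ has spectral radius $1$.
- **(C)** $S$ is compact metric, $\mu$ has full support, $\kappa$ is continuous, $K$ has norm $1$ on $L^2(\mu)$, and some power of $K$ has a strictly positive kernel.

Both imply (H), by the theorems of Perron–Frobenius and Jentzsch. In case (C) the eigenfunction is continuous and positive, hence bounded below.

Put $\alpha=\mu(u^2)$ and $\beta=\mu(u^3)$. Let $\mathcal G(k,r)$ be the set of connected simple graphs on $\{1,\dots,k\}$ with surplus $r$, that is, with $k+r-1$ edges. Wright [13] proved that $|\mathcal G(k,r)|\sim w_rk^{k+3r/2-2}$, which defines the constants $w_r>0$. For $t>0$ set
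$$C_t(k,r)=\sum_{H\in\mathcal G(k,r)}\int_{S^k}\prod_{i=1}^k e^{-td(x_i)}\prod_{ij\in E(H)}t\kappa(x_i,x_j)\;d\mu^{\otimes k}.\tag{1}$$

**Theorem 1.** *Assume (H). On an interval around $t=1$ there are positive real analytic functions $\rho(t)$ and $\beta(t)$, with $\rho(1)=1$ and $\beta(1)=\beta$, that have the following properties.*

*(a) The number $\rho(t)$ is the radius of convergence of the rooted tree series*
$$T=z\exp\{g_t-d+KT\},\qquad g_t=\log t-(t-1)d,$$
*and*
$$\log\rho(t)=\frac{\alpha^2}{2\beta}(t-1)^2+O(|t-1|^3).\tag{2}$$

*(b) For each $r\ge0$, uniformly for $t$ in this interval,*
$$C_t(k,r)=w_r\,\bigl(t^2\beta(t)\bigr)^{(r-1)/2}e^{-k}\rho(t)^{-k}k^{k+3r/2-2}\bigl\{1+O_r(k^{-1/2})\bigr\}.\tag{3}$$

Since $t^2\beta(t)=\beta+O(|t-1|)$, it follows that, uniformly for $0\le r\le R$,
$$C_t(k,r)=w_r\beta^{(r-1)/2}e^{-k}\rho(t)^{-k}k^{k+3r/2-2}\bigl\{1+O_R(|t-1|+k^{-1/2})\bigr\}.\tag{4}$$
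If $|t-1|\le Lk^{-1/2}$, then by (2) we may replace $\rho(t)^{-k}$ by $\exp\{-\alpha^2k(t-1)^2/(2\beta)\}$, with total relative error $O_{R,L}(k^{-1/2})$. Part (a), formula (4) and this Gaussian form make up the full Perron–Wright theorem [6, Theorem 3.6].

### What is new

To our knowledge, the only previous proof is that of [6, Sections 4.1–4.4 and Appendices A–B]. The two proofs compare as follows.

| Step | In [6] | Here |
|---|---|---|
| Trees | A holomorphic fold lemma, then continuation to a dented domain jointly in a complex field | Direct estimates in the unit disc from one spectral gap inequality |
| Paths | Analytic Riesz projections on both $C(S)$ and $L^2$ | The same inequality |
| Surplus | Separate cases $r=0$, $r=1$ (regularized determinants) and $r\ge2$ | One case, by marking four vertices |
| Coefficients | A Banach-valued transfer theorem | Cauchy's bound on a circle |
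| $t\ne1$ | A second singularity analysis, for derivatives in the field | An exact change of measure |

Theorem 1 is also slightly stronger. It needs no topology on $S$, and (3) is an asymptotic formula for fixed $t\neq1$ as well.

The proof occupies Sections 2–4. Beyond elementary facts, it uses only the Fredholm alternative and one application of the analytic implicit function theorem. Section 5 is not needed for Theorem 1. It derives the probabilistic theorem [6, Theorem 3.8] and removes the assumption (QP) from it.

Several ingredients are borrowed. The decomposition into trees, paths and a finite multigraph is Wright's [13], and typed versions appear in [10] and [6]. The critical pair of Lemma 5, and the appearance of $\beta$ at cubic vertices, come from [6]. Tilting a branching process to criticality is classical [9, 12], as is integrating its equation against the Perron eigenfunction (see, for example, [4]). Skeletons spanned by marked vertices are familiar from [1]. Coefficient bounds from growth inside the disc are standard (compare [5]).

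## 2. Trees and paths at a critical point

For a finite measure $\nu$ on $S$, put $K_\nu f(x)=\int\kappa(x,y)f(y)\,\nu(dy)$ and
$$Z_\nu(k,r)=\sum_{H\in\mathcal G(k,r)}\int_{S^k}\prod_{i=1}^ke^{-K_\nu1(x_i)}\prod_{ij\in E(H)}\kappa(x_i,x_j)\;d\nu^{\otimes k}.$$
Call $\nu$ **$M$-critical** if $\kappa\le M$, $\nu(S)\le M$, and there is a function $u$ such that $M^{-1}\le u\le M$, $K_\nu u=u$, $\nu(u)=1$ and
$$\|f-\gamma(f)u\|\le M\|f-K_\nu f\|\quad(f\in\mathcal B),\qquad\text{where }\gamma(f)=\frac{\nu(uf)}{\nu(u^2)}.\tag{5}$$
Inequality (5) then holds for complex $f$ with constant $2M$.

**Proposition 2.** *If $\nu$ is $M$-critical, then for $k\ge4$*
$$Z_\nu(k,r)=w_r\,\nu(u^3)^{(r-1)/2}e^{-k}k^{k+3r/2-2}\{1+O(k^{-1/2})\},$$
*where the implied constant depends only on $M$ and $r$.*

In this section and the next, fix such a $\nu$ and write $K=K_\nu$, $d=K1$ and $\beta=\nu(u^3)$. Both $d$ and $\beta$ lie in $[M^{-2},M^2]$. Implied constants, and positive constants denoted by $c$, depend only on $M$ and $r$. By symmetry of $\kappa$,
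$$\nu\bigl(u(f-Kf)\bigr)=0\quad\text{for every bounded }f.\tag{6}$$
The next two lemmas share one idea: (5) shows that a function is nearly a multiple of $u$, and (6) determines the multiple.

Let $V(z;x)=\sum_{n\ge1}v_n(x)z^n$ be the exponential generating function of rooted labelled trees, weighted as in $Z_\nu$, with the type of the root fixed at $x$. Removing the root gives
$$V=z\exp\{K(V-1)\}.\tag{7}$$
At $z=1$, the series for trees of bounded height are the iterates of $f\mapsto e^{K(f-1)}$ starting from $0$. All of them are at most $1$. Hence $\sum_nv_n\le1$, and (7) holds for $|z|\le1$.

Put $\varepsilon=\sqrt{1-z}$ and $b=\sqrt{2/\beta}$. On the unit disc, $|\varepsilon|\le\sqrt2$ and $\operatorname{Re}\varepsilon\ge|\varepsilon|/\sqrt2$.

**Lemma 3.** *For $|z|<1$,*
$$V=1-b\varepsilon u+O(|\varepsilon|^2)\qquad\text{and}\qquad\|V\|\le1-c|\varepsilon|.$$
*In particular, $V$ has radius of convergence exactly $1$.*

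*Proof.* Let $Y=1-V$ and $\psi(y)=e^{-y}-1+y$. Equation (7) reads
$$Y-KY=\varepsilon^2e^{-KY}-\psi(KY),\tag{8}$$
so (6) gives
$$\nu\bigl(u\,\psi(KY)\bigr)=\varepsilon^2\,\nu\bigl(ue^{-KY}\bigr).\tag{9}$$

*A first bound.* Suppose $0\le z\le1$. Then $0\le KY\le M^2$, and $\psi(y)\ge cy^2$ on this range. By (9), $\nu((KY)^2)=O(\varepsilon^2)$, so $K(KY)=O(\varepsilon)$ by Cauchy–Schwarz. Using (8) twice,
$$0\le Y\le\varepsilon^2+KY\le\varepsilon^2(1+d)+K(KY)=O(\varepsilon).$$
Taking $z=1$ shows that $\sum_nv_n=1$. Therefore $Y(z)=\sum_nv_n(1-z^n)$.

For complex $z$ in the disc, put $s=e^{-|1-z|}$. Then
$$|1-z^n|\le2\min(1,n|1-z|)\le4(1-s^n),$$
and so $|Y(z)|\le4Y(s)=O(|\varepsilon|)$.

*The expansion.* The right side of (8) is now $O(|\varepsilon|^2)$. By (5), both $Y$ and $KY$ equal $\gamma u+O(|\varepsilon|^2)$, where $\gamma=\gamma(Y)=O(|\varepsilon|)$. Substituting in (9) gives $\beta\gamma^2/2=\varepsilon^2+O(|\varepsilon|^3)$, that is,
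$$(\gamma-b\varepsilon)(\gamma+b\varepsilon)=O(|\varepsilon|^3).$$
Since $|V|\le1$, we have $\operatorname{Re}\gamma\ge0$, so $|\gamma+b\varepsilon|\ge b|\varepsilon|/\sqrt2$. Hence $\gamma=b\varepsilon+O(|\varepsilon|^2)$. This proves the expansion, which shows that $V$ is not differentiable at $z=1$.

*The bound on $\|V\|$.* The expansion gives $|V|^2=1-2bu\operatorname{Re}\varepsilon+O(|\varepsilon|^2)$. This suffices when $|\varepsilon|$ is below a small constant.

For the remaining $z$, note that $v_1=e^{-d}$ and $v_2=e^{-d}Ke^{-d}$ are at least $c$, and that
$$|v_1+v_2z|^2\le(v_1+v_2)^2-v_1v_2|1-z|^2.$$
Thus $|V|\le1-v_1-v_2+|v_1+v_2z|\le1-c|\varepsilon|^4$, which suffices when $|\varepsilon|$ is bounded below. ∎

Let $P_j(x,y)$ be the generating function of a path with $j$ edges between types $x$ and $y$, with a rooted tree at each internal vertex. Thus $P_1=\kappa$ and $P_{j+1}(\cdot,y)=K\bigl(VP_j(\cdot,y)\bigr)$.

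**Lemma 4.** *For $|z|<1$, each $P_j$ is $O(1)$, and*
$$\sum_{j\ge1}P_j(x,y)=\frac{u(x)u(y)}{\sqrt{2\beta}\;\varepsilon}+O(1).$$

*Proof.* Fix $y$. Since $\kappa(\cdot,y)\le M^2u$ and $Ku=u$, induction gives $|P_j(\cdot,y)|\le M^2\|V\|^{j-1}u$. By Lemma 3, the sum $f=\sum_jP_j(\cdot,y)$ converges absolutely and is $O(1/|\varepsilon|)$. It satisfies
$$f-Kf=\kappa(\cdot,y)-K(Yf)=O(1).$$
By (5), $f=\gamma u+O(1)$ with $\gamma=\gamma(f)=O(1/|\varepsilon|)$. By (6) and Lemma 3,
$$u(y)=\nu(uYf)=b\beta\varepsilon\gamma+O(|\varepsilon|).$$
Since $b\beta=\sqrt{2\beta}$, the claim follows. ∎

## 3. Four marked vertices: proof of Proposition 2

Write $(k)_j=k(k-1)\cdots(k-j+1)$. The series
$$F(z)=\sum_{k\ge4}(k)_4\,Z_\nu(k,r)\frac{z^k}{k!}$$
counts weighted connected graphs of surplus $r$ with four distinct marked vertices, numbered $1$ to $4$. The marks give every graph a skeleton, even when $r\le1$. They also make the singularity strong enough for Cauchy's bound on a circle to lose nothing.

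**Shapes.** Given a marked graph, repeatedly delete unmarked vertices of degree one. What remains is its *core*, and the graph consists of the core with a rooted tree at each vertex. Call a core vertex a *node* if it is marked or has degree at least three in the core.

The edges of the core split into paths, possibly closed, that join nodes and have no internal nodes. Replace each path of length $j$ by one edge labelled $\min(j,3)$. The resulting multigraph, with its marks and labels and up to isomorphism, is the *shape*.

A shape with $n$ nodes has $n+r-1$ edges. Summing degrees gives $2(n+r-1)\ge4+3(n-4)$, so $n\le2r+6$. There are therefore finitely many shapes, and each has at most
$$m=3r+5$$
edges. A shape has exactly $m$ edges only if its four marked nodes have degree one and its other $2r+2$ nodes have degree three.

Put $Q_1=P_1$, $Q_2=P_2$ and $Q_3=\sum_{j\ge3}P_j$. The graphs of a given shape $\sigma$ contribute to $F$ the term
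$$\frac1{|\operatorname{Aut}\sigma|}\int_{S^n}\prod_{i=1}^nV(z;x_i)\prod_{e=ij\in E(\sigma)}Q_{\operatorname{label}(e)}(x_i,x_j)\;d\nu^{\otimes n}.\tag{10}$$
Here automorphisms act on nodes and half-edges, and preserve marks and labels.

To see (10), fix a representative of $\sigma$ and orient its edges. The integral counts labelled choices of a rooted tree for each node and a path of trees, of permitted length, for each edge. Every such choice gives a simple graph: as $\sigma$ comes from a simple graph, its loops have label $3$ and no two parallel edges both have label $1$. A choice is therefore the same as a marked graph together with an isomorphism from its multigraph to the representative. Each graph of shape $\sigma$ has $|\operatorname{Aut}\sigma|$ such isomorphisms.

**The leading term.** All the series have nonnegative coefficients, so Lemmas 3 and 4 show that $F$ converges for $|z|<1$. They also give
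$$V=1+O(|\varepsilon|),\qquad Q_1,Q_2=O(1),\qquad Q_3(x,y)=\frac{u(x)u(y)}{\sqrt{2\beta}\,\varepsilon}+O(1).$$
Thus (10) is $O(|\varepsilon|^{1-m})$ unless $\sigma$ has $m$ edges, all labelled $3$. In that case the integral equals
$$\frac{\nu(u)^4\,\nu(u^3)^{2r+2}}{(2\beta)^{m/2}\varepsilon^m}+O(|\varepsilon|^{1-m})=\frac{\beta^{(r-1)/2}}{2^{m/2}\varepsilon^m}+O(|\varepsilon|^{1-m}).$$
Summing over shapes, we obtain
$$F(z)=A_r\beta^{(r-1)/2}(1-z)^{-m/2}+O\bigl(|1-z|^{-(m-1)/2}\bigr)\qquad(|z|<1),\tag{11}$$
where $A_r$ depends only on $r$.

**Coefficients.** On the circle $z=(1-1/k)e^{i\theta}$, $|\theta|\le\pi$, we have $|z|^{-k}\le4$ and $|1-z|\ge c(k^{-1}+|\theta|)$. Since $(m-1)/2\ge2$, Cauchy's formula bounds the $k$th coefficient of the error in (11) by a constant times
$$\int_{-\pi}^{\pi}(k^{-1}+|\theta|)^{-(m-1)/2}\,d\theta=O(k^{(m-3)/2}).$$
The $k$th coefficient of $(1-z)^{-m/2}$ is $k^{m/2-1}\{1+O(1/k)\}/\Gamma(m/2)$. Multiplying by $k!/(k)_4$ and using Stirling's formula gives
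$$Z_\nu(k,r)=e^{-k}k^{k+3r/2-2}\Bigl\{\frac{\sqrt{2\pi}\,A_r}{\Gamma(m/2)}\,\beta^{(r-1)/2}+O(k^{-1/2})\Bigr\}.$$
When $S$ is a single point of mass one and $\kappa=1$, we have $\beta=1$ and $Z_\nu(k,r)=e^{-k}|\mathcal G(k,r)|$. Hence $\sqrt{2\pi}A_r/\Gamma(m/2)=w_r$, and Proposition 2 follows. ∎

For example, when $r=0$ the leading shapes are the three cubic trees with four numbered leaves. So $A_0=3\cdot2^{-5/2}$ and $w_0=1$, in agreement with Cayley's formula.

## 4. A change of measure: proof of Theorem 1

From now on $K,d,u,\alpha,\beta$ again refer to $\mu$.

**Lemma 5.** *For $g$ near $0$ in $\mathcal B$ there are $a_g\in\mathbb R$ and $\phi_g,u_g\in\mathcal B$, real analytic in $g$ and equal to $0,0,u$ at $g=0$, such that*
$$\phi_g=a_g+g-d+Ke^{\phi_g},\qquad u_g=K(e^{\phi_g}u_g),\qquad\mu(e^{\phi_g}u_g)=1.\tag{12}$$
*The measures $\nu_g=e^{\phi_g}\mu$ are $M$-critical with eigenfunction $u_g$, for an $M$ independent of $g$.*

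*Proof.* Let $Df=f-Kf+\mu(uf)u$. By (H), $D$ is injective on $L^2(\mu)$, so it is invertible there by the Fredholm alternative. The operator $I-D$ has a bounded kernel and so maps $L^2(\mu)$ boundedly into $\mathcal B$. Hence $D$ is also invertible on $\mathcal B$, with inverse $I+(I-D)D^{-1}$. It follows that $f-Kf=h$ is solvable in $\mathcal B$ exactly when $\mu(uh)=0$, and that the solution is unique up to multiples of $u$.

The equations (12) are analytic and hold at the stated base point. Their linearization there in the three unknowns is
$$(\dot a,\dot\phi,\dot u)\longmapsto\bigl((I-K)\dot\phi-\dot a,\ \ (I-K)\dot u-K(u\dot\phi),\ \ \mu(u\dot\phi+\dot u)\bigr).$$
This map is bijective, as we see by solving for a given image $(h_1,h_2,h_3)$.

- The first coordinate forces $\dot a=-\mu(uh_1)$ and determines $\dot\phi$ up to a multiple of $u$.
- The second is solvable exactly when $\mu(u^2\dot\phi)=-\mu(uh_2)$. This fixes that multiple, since $\beta>0$, and then $\dot u$ is determined up to a multiple of $u$.
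- The third fixes the last multiple.

The analytic implicit function theorem now gives (12).

The operator $D_gf=f-K_{\nu_g}f+\nu_g(u_gf)u_g$ tends to $D$ in norm as $g\to0$, so its inverse is uniformly bounded for small $g$. With $\gamma(f)=\nu_g(u_gf)/\nu_g(u_g^2)$, we have $D_g(f-\gamma(f)u_g)=f-K_{\nu_g}f$. This gives (5). The other bounds required for $M$-criticality hold by continuity. ∎

Let $W_g(k,r)$ be the sum (1) with vertex weights $e^{g-d}$ and edge weights $\kappa$. The first equation in (12) says that $e^{g-d}\mu=e^{-a_g}e^{-K_{\nu_g}1}\nu_g$. Also $e^{g_t-d}=te^{-td}$. We therefore have the exact identities
$$W_g(k,r)=e^{-ka_g}Z_{\nu_g}(k,r),\qquad C_t(k,r)=t^{r-1}W_{g_t}(k,r).\tag{13}$$
Write $a(t),\phi_t,u_t,\nu_t$ for the objects at $g=g_t$, and define
$$\rho(t)=e^{a(t)},\qquad\beta(t)=\nu_t(u_t^3).$$
These functions are positive and real analytic near $1$. Part (b) follows at once from (13) and Proposition 2.

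For part (a), let $V_t$ be the tree series of $\nu_t$. By (7) and (12), $T(z)=e^{\phi_t}V_t(z/\rho(t))$ is the power series solution of $T=z\exp\{g_t-d+KT\}$. By Lemma 3, its radius of convergence is $\rho(t)$.

It remains to prove (2). Differentiating the first equation in (12) in a direction $f$ gives $(I-K_{\nu_g})\dot\phi=\dot a+f$. So (6) yields
$$\dot a=-\nu_g(u_gf).\tag{14}$$
Take $f=\partial_tg_t=1/t-d$. By symmetry and (12), $\nu_t(u_td)=\mu\bigl(K(e^{\phi_t}u_t)\bigr)=\mu(u_t)$. Hence
$$a'(t)=\nu_t\bigl(u_t\,(e^{-\phi_t}-1/t)\bigr).$$
The inner bracket vanishes at $t=1$. Thus $a'(1)=0$ and $a''(1)=\mu(u(1-\dot\phi))$, where now $\dot\phi=\partial_t\phi_t|_{t=1}$.

Differentiating the first two equations in (12) at $t=1$, and integrating the second against $u$, gives
$$(I-K)\dot\phi=1-d=(I-K)1,\qquad\mu(u^2\dot\phi)=0.$$
Therefore $\dot\phi=1-(\alpha/\beta)u$ and $a''(1)=\alpha^2/\beta$. This proves (2) and completes the proof of Theorem 1. ∎

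## 5. Application: the critical window without (QP)

Let $t=t_n$ satisfy $n^{1/3}(t_n-1)\to\lambda$. In case (C), give $n$ vertices independent types with law $\mu$. In case (F), take deterministic types, with $n_x=n\mu_x+O(1)$ vertices of type $x$. Form $G_n$ by joining vertices of types $x,y$ independently with probability $1-e^{-t\kappa(x,y)/n}$. Put $p=u\mu$.

We use Aldous's theorem [2, Corollary 2] in the following form. For the Erdős–Rényi graph with edge probability $n^{-1}+\Lambda n^{-4/3}$, the point process of pairs $(n^{-2/3}|C|,\operatorname{sur}C)$ over components $C$ converges in distribution, vaguely on $(0,\infty)\times\mathbb Z_{\ge0}$. Here $\operatorname{sur}C$ is the surplus. The limit is Aldous's marked excursion process $\Xi_\Lambda$.

**Theorem 6.** *Assume (F) or (C).*

*(i) Fix $q$ and $r_1,\dots,r_q$. Suppose $k_in^{-2/3}\to s_i>0$, and put $s=\sum_is_i$. The number $N_n$ of ordered $q$-tuples of distinct components with sizes $k_i$ and surpluses $r_i$ satisfies*
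$$n^{2q/3}\,\mathbb EN_n\to\exp\Bigl\{-\frac{\beta s^3}6+\frac{\alpha\lambda s^2}2-\frac{\alpha^2\lambda^2s}{2\beta}\Bigr\}\prod_{i=1}^q\frac{w_{r_i}\beta^{(r_i-1)/2}}{\sqrt{2\pi}}\,s_i^{3r_i/2-5/2}.\tag{15}$$

*(ii) Let $L_C$ be the empirical type distribution of a component $C$. The point process of triples $(\beta^{1/3}n^{-2/3}|C|,\operatorname{sur}C,L_C)$ converges vaguely in distribution to $\Xi_\Lambda$ with every point marked by $p$, where $\Lambda=\alpha\beta^{-2/3}\lambda$.*

Since the sequences $k_i$ are arbitrary and the limit is continuous, (15) is uniform on compact subsets of $(0,\infty)^q$.

In case (C), Hu and Sun prove this under the extra assumption (QP) that $\kappa=\sum_jc_jf_j\otimes f_j$ with $f_j$ continuous and $\sum_j|c_j|\|f_j\|^2<\infty$. Step 1 below removes it. The remaining steps follow the factorial moment route of [6, 7, 11]. Global scaling limits in overlapping settings are proved in [3].

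*Proof.* Put $k=\sum_ik_i$. Sample $q$ independent typed graphs, the $i$th according to the normalized weights in $C_t(k_i,r_i)$, and write $\mathbf E$ for expectation under this law. Let $X_1,\dots,X_k$ be all their types, let $L$ be the empirical distribution of these types, and put $\zeta=L-p$. For $J\in C(S^2)$, set
$$U(J)=\sqrt k\iint J\,d\zeta\,d\zeta .$$

**Step 1: $\mathbf Ee^{|U(J)|}\to1$ for every continuous $J$.**

Let $W_g^x$ be $W_g$ with the type of one specified vertex fixed at $x$ instead of integrated. If we fix the type of the first mark in (10), each term is still $O(|\varepsilon|^{-m})$. Cauchy's bound and the change of measure in (13) therefore give
$$W_g^x(k_i,r_i)=O\bigl(e^{-k_ia_g}e^{-k_i}k_i^{k_i+3r_i/2-2}\bigr),$$
uniformly in $x$ and in small $g$. By Proposition 2, this is also the exact order of $W_g(k_i,r_i)$.

By (14), $a_g=-p(g)+O(\|g\|^2)$. Also $k\|g_t\|^2=O(1)$. Suppose that vertex $j$ lies in the first graph, the other cases being identical, and put $g^x=g_t+J(x,\cdot)/\sqrt k$. Then
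$$\mathbf Ee^{\sqrt k\,\zeta(J(X_j,\cdot))}=\int e^{-\sqrt k\,p(J(x,\cdot))}\,\frac{W^x_{g^x}(k_1,r_1)\prod_{i>1}W_{g^x}(k_i,r_i)}{\prod_iW_{g_t}(k_i,r_i)}\,\mu(dx)\le Ae^{A\|J\|^2}.\tag{16}$$
This holds for $n$ large in terms of $\|J\|$, with a constant $A$ independent of $J$ and $j$.

Taking $J$ independent of its first variable gives the same bound with $X_j$ replaced by any fixed $x$. In particular, $\mathbf E\,\zeta(f)^2=O(1/k)$ for each $f\in C(S)$, so $L\to p$ in probability.

Next,
$$|U(J)|\le\int2\sqrt k\,\bigl|\zeta(J(x,\cdot))\bigr|\;\frac{L+p}2(dx).$$
Apply Jensen's inequality to the probability measure $(L+p)/2$, and then apply (16) to $\pm2J$. For large $n$ this gives
$$\mathbf Ee^{|U(J)|}\le2Ae^{4A\|J\|^2}.\tag{17}$$
By homogeneity, $\limsup_n\mathbf E|U(J)|\le2Ae^{4A}\|J\|$.

For a product $J=f_1\otimes f_2$, Cauchy–Schwarz gives $\mathbf E|U(J)|=O(k^{-1/2})$. Finite sums of products are dense in $C(S^2)$, so $\mathbf E|U(J)|\to0$ for every $J$. Finally, (17) for $2J$ shows that $e^{|U(J)|}$ is uniformly integrable. This proves the claim.

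**Step 2: counting components.**

Put $\xi=k/n$, so that $\xi\asymp n^{-1/3}$, $t-1=O(\xi)$ and $n\xi^2\asymp\sqrt k$. Define
$$f=\int\kappa(x,\cdot)\,L(dx)=u+h,\qquad h=\int\kappa(x,\cdot)\,\zeta(dx).$$
To compute $\mathbb EN_n$, choose the vertex sets and the graphs on them. Take the probability that no edge meets the chosen vertices, and multiply by the odds $e^{t\kappa/n}-1=(t\kappa/n)e^{O(1/n)}$ for each edge that is present. The sum of $d$ over chosen vertices is $k\mu(f)$, and the sum of $\kappa$ over pairs of them is $k^2L(f)/2+O(k)$. Therefore
$$\mathbb EN_n=e^{O(\xi)}\;\mathbf E[\mathcal R]\,\prod_{i=1}^q\frac{n^{1-r_i}C_t(k_i,r_i)}{k_i!},\tag{18}$$
where
$$\mathcal R=\begin{cases}\dfrac{(n)_k}{n^k}\,e^{tk\mu(f)-tk^2L(f)/(2n)}\,\mu(e^{-t\xi f})^{n-k}&\text{in case (C),}\\[2ex] e^{tk^2L(f)/(2n)}\displaystyle\prod_{x\in S}\frac{(n_x)_{kL_x}}{(n\mu_x)^{kL_x}}&\text{in case (F).}\end{cases}$$
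Taylor expansion gives, uniformly in $L$,
$$n^{-1}\log\mathcal R=\tfrac12\xi^2B_2-\tfrac16\xi^3B_3+O(\xi^4),$$
with $B_2$ and $B_3$ as below. By symmetry $\mu(uh)=\zeta(u)$, so in both cases $L(f)=\alpha+2\zeta(u)+\zeta(h)$.

In case (C), put $m_j=\mu(f^j)$ and $\eta=\mu(h^2)^{1/2}$. Then
$$B_2=t^2m_2-tL(f)-(1-tm_1)^2,$$
$$B_3=1+3t^2(m_2-m_1^2)+t^3(m_3-3m_1m_2+2m_1^3),$$
where $m_1=1+O(\eta)$, $m_2=\alpha+2\zeta(u)+\eta^2$ and $m_3=\beta+O(\eta)$.

In case (F), put $\ell=dL/d\mu$ and $\eta=\mu((\ell-u)^2)^{1/2}$. Then
$$B_2=tL(f)-\mu(\ell^2),\qquad B_3=\mu(\ell^3),$$
where $\mu(\ell^2)=\alpha+2\zeta(u)+\eta^2$ and $\mu(\ell^3)=\beta+O(\eta)$.

In both cases $\zeta(u)=O(\eta)$, and its coefficient in $B_2$ is $O(\xi)$. Hence
$$B_2=\alpha(t-1)+O(\xi^2+\eta^2+|\zeta(h)|),\qquad B_3=\beta+O(\xi+\eta).$$
Now $\sqrt k\,\zeta(h)=U(\kappa)$ and $\sqrt k\,\eta^2=U(J_0)$. Here the continuous function $J_0(x,y)$ is $\mu(\kappa(x,\cdot)\kappa(y,\cdot))$ in case (C) and $\mathbf 1_{x=y}/\mu_x$ in case (F). Thus
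$$\log\mathcal R=\frac{\alpha(t-1)k^2}{2n}-\frac{\beta k^3}{6n^2}+O\bigl(\xi+|U(\kappa)|+U(J_0)\bigr).$$
By Step 1 and Cauchy–Schwarz, $\mathcal R\to\exp\{\alpha\lambda s^2/2-\beta s^3/6\}$ in $L^1$. Inserting this, (2), (4) and Stirling's formula in (18) proves (i).

**Step 3: the point process.**

Consider the counts of rescaled components in finitely many disjoint boxes $(y,y']\times\{r\}$, with $0<y<y'<\infty$. By (i), their joint factorial moments converge to integrals of the density (15). The substitution $y_i=\beta^{1/3}s_i$ turns this density, Jacobian included, into the one with $(\alpha,\beta,\lambda)$ replaced by $(1,1,\Lambda)$.

Its exponential factor is $\exp\{-((\sum_iy_i-\Lambda)^3+\Lambda^3)/6\}\le1$. So the limiting factorial moments grow at most exponentially in their order. By the method of moments, the counts converge jointly to a law that depends on the model only through $\Lambda$.

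The Erdős–Rényi graph in Aldous's theorem is one of our models. This identifies the limit with the counts of $\Xi_\Lambda$, for boxes whose boundaries $\Xi_\Lambda$ almost surely avoids. Joint convergence on such boxes implies vague convergence in distribution [8, Chapter 4].

For the marks, fix a weak neighbourhood $\mathcal O$ of $p$. Take $q=1$ and insert $\mathbf 1\{L\notin\mathcal O\}$ in the expectation in (18). Since $L\to p$ in probability and $\mathcal R$ converges in $L^1$, the expected number of components of a given size and surplus with $L_C\notin\mathcal O$ is $o(n^{-2/3})$, uniformly in any box. A box contains $O(n^{2/3})$ sizes, so with probability tending to one it contains no such component. This proves (ii). ∎

Hu and Sun also derive countable-type realizations from the finite-type case by a diagonal argument, which we do not repeat.

## References

1. D. Aldous, The continuum random tree III, *Ann. Probab.* 21 (1993), 248–289.
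2. D. Aldous, Brownian excursions, critical random graphs and the multiplicative coalescent, *Ann. Probab.* 25 (1997), 812–854.
3. J. Baslingker, S. Bhamidi, N. Broutin, S. Sen and X. Wang, Scaling limits and universality: critical percolation on weighted graphs converging to an $L^3$ graphon, arXiv:2303.10082.
4. B. Bollobás, S. Janson and O. Riordan, The phase transition in inhomogeneous random graphs, *Random Structures Algorithms* 31 (2007), 3–122.
5. P. Flajolet and A. Odlyzko, Singularity analysis of generating functions, *SIAM J. Discrete Math.* 3 (1990), 216–240.
6. W. Hu and W. Sun, Perron–Wright asymptotics and critical component processes for regular inhomogeneous random graphs, arXiv:2610.23003.
7. S. Janson and J. Spencer, A point process describing the component sizes in the critical window of the random graph evolution, *Combin. Probab. Comput.* 16 (2007), 631–658.
8. O. Kallenberg, *Random Measures, Theory and Applications*, Springer, 2017.
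9. D. P. Kennedy, The Galton–Watson process conditioned on the total progeny, *J. Appl. Probab.* 12 (1975), 800–806.
10. É. de Panafieu and V. Ravelomanana, Analytic description of the phase transition of inhomogeneous multigraphs, arXiv:1409.8424.
11. W. Sun, Uniform high order factorial moment bounds for the critical Erdős–Rényi component process, arXiv:2608.04799.
12. P. Thévenin, Critical exponential tiltings for size-conditioned multitype Bienaymé–Galton–Watson trees, arXiv:2310.12897.
13. E. M. Wright, The number of connected sparsely edged graphs, *J. Graph Theory* 1 (1977), 317–330.
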